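\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{dfn}[lem]{Definition}

\newcommand{\w}{\wedge}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Os}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Sm}{\mathrm{Sm}_k}
\newcommand{\SH}{\mathrm{SH}(k)}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ZF}{\mathbb{Z}\mathrm{F}}
\newcommand{\MW}{\mathrm{MW}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\KMW}{\mathrm{K}^{\MW}}
\newcommand{\CH}{\widetilde{\mathrm{CH}}{}}
\newcommand{\wCor}{\widetilde{\mathrm{Cor}}}
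\newcommand{\HZF}{\mathrm{H}_0^{\ZF}}
\newcommand{\HCor}{\mathrm{H}_0^{\MW}}
\newcommand{\HIfr}{\mathrm{HI}^{\mathrm{fr}}}
\newcommand{\HIMW}{\mathrm{HI}^{\MW}}
\newcommand{\HM}{\Pi_*(k)}
\newcommand{\HMfr}{\Pi_*^{\mathrm{fr}}(k)}
\newcommand{\HMCor}{\Pi_*^{\MW}(k)}
\newcommand{\id}{\mathrm{id}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\coker}{\operatorname{coker}}

\title{Comparing framed and Milnor--Witt transfers by a collapse map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ananyevskiy and Neshitov proved that framed and Milnor--Witt correspondences give the same zeroth homology sheaf of a smooth variety, and that the two kinds of transfers are equivalent on homotopy modules. We give a short proof. The comparison map followed by a Pontryagin--Thom collapse is the Hurewicz isomorphism, so the comparison map is split injective. It is surjective because the Grothendieck--Witt group of a field is generated by forms of rank one. Milnor--Witt transfers on homotopy modules then come out formally.
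\end{abstract}
\maketitle

\section{Introduction}

A framed correspondence from $U$ to $X$ is a closed subset of $U\times\A^n$, finite over $U$, together with $n$ equations for it and a map from a neighborhood of it to $X$. Voevodsky \cite{V} observed that these data define a stable map from $U_+$ to $X_+$. Garkusha and Panin \cite{GP} showed that the sheaf $\HZF(X)$ of linear framed correspondences modulo homotopy is the zeroth stable $\A^1$-homotopy sheaf of $X$.

The Milnor--Witt correspondences of Calm\`es and Fasel \cite{CF} are finite cycles on $U\times X$ with quadratic forms as coefficients. Modulo homotopy they give a sheaf $\HCor(X)$. The equations of a framed correspondence determine such a cycle, and this defines a functor $\D\colon\ZF_*(k)\to\wCor_k$ \cite{AN,DF}.

We give a new proof of the following results of Ananyevskiy and Neshitov \cite[Theorem~8.8, Corollary~8.11, Theorem~8.12]{AN}. As in their work, the field $k$ is infinite and perfect, and $\operatorname{char}k\neq2$.

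\begin{thm}[Theorem~\ref{main}]
The morphism $\HZF(X)\to\HCor(X)$ defined by $\D$ is an isomorphism for every $X\in\Sm$.
\end{thm}

\begin{cor}[Corollary~\ref{transfers}]
The framed transfers of a homotopy invariant stable $\ZF_*$-sheaf extend along $\D$ to MW-transfers in exactly one way.
\end{cor}

\begin{thm}[Theorem~\ref{modules}]
Forgetting transfers gives equivalences $\HMCor\simeq\HMfr\simeq\HM$ from homotopy modules with MW-transfers to framed homotopy modules, and from these to homotopy modules.
\end{thm}

\noindent
The proof in \cite{AN} first makes MW-correspondences act on an arbitrary homotopy module. For this one has to choose framings of finite morphisms locally, prove independence of the choices, glue pushforwards on Cousin complexes, and verify base change and associativity \cite[\S\S4--8]{AN}. Feld \cite{Feld} later obtained the comparison of homotopy modules with and without MW-transfers from his equivalence between homotopy modules and Milnor--Witt cycle modules. That route also requires a theory of transfers with arbitrary coefficients.

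Our proof uses no such theory. Let $\K$ be the spectrum representing the cohomology of the sheaves $\KMW_*$, and let $X\subset\A^n$ be closed. An MW-correspondence from $U$ to $X$ is a $\K$-cohomology class on $U\times\A^n$ whose support is finite over $U$. Collapsing onto the support turns it into a stable map $U_+\to X_+\w\K$. The composite
\[
\HZF(X)\longrightarrow\HCor(X)\longrightarrow\pi_0(X_+\w\K)_0
\]
is the Hurewicz map, which is invertible by Morel's theorems. Over a field the first arrow is onto, since a form of rank one at a closed point comes from a system of local parameters. These two observations prove the first theorem.

We rely on the theorems of Morel and of Garkusha--Panin stated in Section~\ref{sec:framed}, and on the basic formalism of Chow--Witt groups and MW-correspondences. All of this is also used in \cite{AN}. We use no result proved in \cite{AN}, and no result that compares framed with MW-correspondences.

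Several ingredients come from earlier work. The formula for $\D$ is due to D\'eglise and Fasel \cite{DF}. The action of framed correspondences on cohomology with supports is taken from \cite{AN}, and so, in substance, are the formal deductions of the last two statements. Our collapse map is an elementary version of the functor from $R$-correspondences to $R$-modules of Elmanto, Hoyois, Khan, Sosnilo and Yakerson \cite[\S4]{EHKSY}. They prove its compatibility with framed correspondences by means of the six operations and fundamental classes; here one explicit homotopy suffices. For proper $X$, Asok and Haesemeyer \cite{AH} computed the zeroth homotopy sheaf using a Hurewicz theorem and duality. Representing forms of rank one by framed points goes back to Neshitov \cite{Nesh}; see also \cite{Orm}.

Section~\ref{sec:framed} collects the quoted results on framed sheaves. Section~\ref{sec:mw} defines $\D$ and shows that it is a functor, the same one as in \cite{AN}. The two observations above are proved in Section~\ref{sec:collapse}, and the theorems are deduced in Section~\ref{sec:main}. We use the notation below, and treat dimensions one connected component at a time.

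\medskip
\begin{tabular}{l|l}
$\Sm$ & smooth quasi-projective $k$-schemes, with the Nisnevich topology\\
$Q(Y,S)$ & the pointed sheaf $Y/(Y-S)$, for $S\subset Y$ closed\\
$T^n$, $\PP^{\w n}$ & the pointed sheaves $Q(\A^n,0)$ and $(\PP^1,\infty)^{\w n}$\\
$\sigma^n$ & the canonical motivic equivalence $\PP^{\w n}\to T^n$\\
$[E,E']$ & morphisms in $\SH$; we omit $\Sigma^\infty_{\PP^1}$\\
$\pi_0(E)_j$ & the sheaf associated with $U\mapsto[U_+,E\w\Gm^{\w j}]$\\
$(M)_{-1}$ & the contraction $U\mapsto\ker(M(\Gm\times U)\to M(1\times U))$\\
$M(k(U))$ & the colimit of $M$ over the nonempty opens of an irreducible $U$
\end{tabular}

\section{Framed sheaves and stable homotopy sheaves}\label{sec:framed}

\begin{dfn}[\cite{V,GP}]
An element $a=(Z,W,\phi,g)$ of $\Fr_n(U,X)$ consists of a closed subset $Z\subset U\times\A^n$ finite over $U$, an \'etale neighborhood $W$ of $Z$, a morphism $\phi\colon W\to\A^n$ with $\phi^{-1}(0)=Z$ as sets, and a morphism $g\colon W\to X$. It is taken up to refinement of $W$. We always write $q\colon W\to U$ for the projection.

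The group $\ZF_n(U,X)$ is generated by $\Fr_n(U,X)$, subject to additivity for disjoint unions of supports. The sums $\bigoplus_n\ZF_n(U,X)$ are the morphisms of an additive category $\ZF_*(k)$. Put $\sigma_X=(X\times0,X\times\A^1,t,\mathrm{pr}_X)\in\Fr_1(X,X)$, and let $\ZF(-,X)$ be the colimit of the $\ZF_n(-,X)$ along $a\mapsto\sigma_X\circ a$. An additive presheaf on $\ZF_*(k)$ is \emph{stable} if every $\sigma_X$ acts as the identity. We write $\HIfr$ for the category of homotopy invariant stable $\ZF_*$-sheaves, and call morphisms of $\ZF_*$-presheaves \emph{framed}.

For a presheaf $F$ of abelian groups, the presheaf
\[
U\mapsto\coker\bigl(i_0^*-i_1^*\colon F(U\times\A^1)\to F(U)\bigr)
\]
is the largest homotopy invariant quotient of $F$. Let $\mathrm H_0(F)$ be its sheafification, and put $\HZF(X)=\mathrm H_0(\ZF(-,X))$.
\end{dfn}

\begin{dfn}[{cf.\ \cite[\S3]{AN}}]\label{st}
Let $a=(Z,W,\phi,g)\in\Fr_n(U,X)$, let $P\in\Sm$, and let $S\subset X\times P$ be closed. Put
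\[
\widetilde S=(Z\times P)\cap(g\times\id)^{-1}(S),\qquad a^{-1}S=(q\times\id)(\widetilde S)\subset U\times P.
\]
Since $Z$ is finite over $U$, the set $a^{-1}S$ is closed, and $\widetilde S$ is closed in $U\times P\times(\PP^1)^n$. Moreover $\widetilde S\subset a^{-1}S\times\A^n$. Collapse and Nisnevich excision therefore give a map of pointed sheaves
\begin{multline}\label{voev}
Q(U\times P,a^{-1}S)\w\PP^{\w n}\to Q(U\times P\times(\PP^1)^n,\widetilde S)\\
\cong Q(W\times P,\widetilde S)\xrightarrow{(g\times\id,\,\phi)}Q(X\times P,S)\w T^n.
\end{multline}
In $\SH$ it equals $\st(a)\w\sigma^n$ for a unique morphism
\[
\st(a)\colon Q(U\times P,a^{-1}S)\to Q(X\times P,S).
\]

For $P=\Spec k$ and $S=X$, the map \eqref{voev} is Voevodsky's map $U_+\w\PP^{\w n}\to X_+\w T^n$, and $\st(a)\in[U_+,X_+]$. In general \eqref{voev} is obtained from Voevodsky's map by smashing with $P_+$ and passing to quotients. Composition of framed correspondences corresponds to composition of Voevodsky's maps \cite[\S3]{GP}, so $\st(b\circ a)=\st(b)\circ\st(a)$. Also $\st(\sigma_X)=\id$. Finally, $\st(a)\in[U_+,X_+]$ is additive in the support, because a correspondence with support $Z_1\sqcup Z_2$ factors through $X\sqcup X$. Thus $U\mapsto[U_+,E]$ is a homotopy invariant stable $\ZF_*$-presheaf for every $E\in\SH$.
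\end{dfn}

\begin{thm}[Garkusha--Panin]\label{GP}\leavevmode
\begin{enumerate}
\item The sheafification of a $\ZF_*$-presheaf has a unique compatible $\ZF_*$-structure, and framed morphisms sheafify to framed morphisms. If the presheaf is homotopy invariant and stable, its sheafification lies in $\HIfr$.
\item Every $M\in\HIfr$ is strictly homotopy invariant, and $M(U)\to M(k(U))$ is injective for irreducible $U$.
\item The map $\st$ induces an isomorphism of $\ZF_*$-sheaves $\HZF(X)\to\pi_0(X_+)_0$.
\end{enumerate}
\end{thm}

\noindent
For (1) and (2) see \cite[Theorems~1.1, 2.1 and~2.15(3)]{GPhi}; the first sentence of (1) goes back to \cite[\S4]{V}. For (3) see \cite[Theorem~11.1 and Corollary~11.3]{GP}.

\begin{lem}\label{yoneda}
The sheaf $\HZF(X)$ lies in $\HIfr$. For $M\in\HIfr$, evaluation at $\id_X$ is a bijection $\Hom_{\HIfr}(\HZF(X),M)\to M(X)$.
\end{lem}
\begin{proof}
The first claim follows from Theorem~\ref{GP}(1) and (3). A framed morphism that sends $\id_X$ to $m$ must send $a$ to $a^*m$. This rule is well defined on $\HZF(X)$ because $M$ is stable, homotopy invariant and a sheaf.
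\end{proof}

\begin{dfn}
A \emph{homotopy module} is a sequence $(M_j)_{j\in\Z}$ of strictly homotopy invariant sheaves with isomorphisms $\mu_j\colon M_j\to(M_{j+1})_{-1}$. These form a category $\HM$. Taking the $M_j$, the $\mu_j$ and the morphisms in $\HIfr$ gives the category $\HMfr$ of \emph{framed homotopy modules}.
\end{dfn}

\begin{thm}[{Morel \cite[\S5.2 and Theorem~6.4.1]{Mintro}, \cite{Mconn}}]\label{Morel}
The connective part of the homotopy $t$-structure on $\SH$ contains $X_+$ for all $X\in\Sm$ and is closed under smash products. The functor $\pi_0(-)_*$ identifies the heart with $\HM$. For the sphere spectrum $\mathbb S$ one has $\pi_0(\mathbb S)_*=\KMW_*$.
\end{thm}

\noindent
Let $\K$ be the object of the heart that corresponds to $\KMW_*$. Then
\begin{equation}\label{rep}
[Q(Y,S),\K\w T^j]=H^j_S(Y,\KMW_j),
\end{equation}
and in particular $[\mathbb S,\K]=\GW(k)$.

\begin{cor}\label{hurewicz}
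Let $\vartheta\colon\mathbb S\to\K$ correspond to a unit of $\GW(k)$. Then the map $\id\w\vartheta\colon X_+\to X_+\w\K$ induces an isomorphism on $\pi_0(-)_*$.
\end{cor}
\begin{proof}
The fiber of $\vartheta$ lies in $\SH_{\geqslant1}$, hence so does its smash product with $X_+$.
\end{proof}

\section{The comparison functor}\label{sec:mw}

\begin{dfn}\label{chow}
Write $\CH^j_S(Y,\mathcal L)=H^j_S(Y,\KMW_j(\mathcal L))$ for the Chow--Witt groups with supports. We use their standard formalism \cite[\S3]{CF}, \cite[\S\S2--3]{Fasel}, with canonical bundles regarded as graded line bundles. There are pullbacks and products, and there are functorial pushforwards along morphisms that are proper, or finite on the support. Smooth base change and the projection formula hold \cite[Proposition~3.2, Remark~3.4, Corollary~3.5]{CF}. For an \'etale neighborhood of the support, pushforward and pullback are mutually inverse. A twist by the square of a line bundle can be dropped.

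Trivialize $\omega_{\A^n}$ by $dt_1\w\dots\w dt_n$. The \emph{Thom class} $\theta_n\in\CH^n_0(\A^n)$ is the pushforward of $1\in\GW(k)$ along the origin. We need two of its properties, both part of the description of cohomology by the Rost--Schmid complex \cite[Chapter~5]{Mbook}.
\begin{enumerate}
\item[(T1)] Under \eqref{rep}, the external product $\gamma\mapsto\gamma\times\theta_n$ is the suspension isomorphism $\gamma\mapsto\gamma\w\id_{T^n}$, up to a unit of $\GW(k)$ that depends only on the degrees and on sign conventions.
\item[(T2)] Let $y$ be a point of codimension $n$ of $Y\in\Sm$, and let $\phi=(\phi_1,\dots,\phi_n)$ be a regular system of parameters at $y$. Then $\CH^n_y(\Spec\Os_{Y,y})$ is a free $\GW(k(y))$-module with basis $\phi^*\theta_n$. Multiplying $\phi_1$ by a unit $u$ multiplies $\phi^*\theta_n$ by $\langle u(y)\rangle$.
\end{enumerate}
In (T2) the group is $\GW(k(y))$ twisted by $\det(\mathfrak m_y/\mathfrak m_y^2)^\vee$. Since $k$ is perfect, $\phi$ is smooth at $y$, so $\phi^*$ simply replaces the basis $t_1\w\dots\w t_n$ by $\phi_1\w\dots\w\phi_n$.
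\end{dfn}

\begin{dfn}[{\cite[\S4]{CF}}]
For $d=\dim X$ and a closed subset $S\subset U\times X$ finite over $U$, put $\wCor_S(U,X)=\CH^d_S(U\times X,\omega_X)$. Let $\wCor(U,X)$ be the colimit over $S$. (A component of $S$ that dominates no component of $U$ has codimension greater than $d$ and does not affect the group.) These groups are the morphisms of the category $\wCor_k$. The composite of $\alpha\in\wCor(U,X)$ and $\beta\in\wCor(X,P)$ is
\[
\beta\circ\alpha=(p_{UP})_*(p_{XP}^*\beta\cdot p_{UX}^*\alpha),
\]
where the maps are the projections from $U\times X\times P$. A morphism of schemes is viewed in $\wCor_k$ as the pushforward of $1$ along its graph. Precomposition with it is pullback, and postcomposition is pushforward.

Put $\HCor(X)=\mathrm H_0(\wCor(-,X))$. Let $\HIMW$ be the category of additive presheaves on $\wCor_k$ that are homotopy invariant sheaves on $\Sm$. Define $\HMCor$ like $\HMfr$, with $\HIMW$ in place of $\HIfr$.
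\end{dfn}

\begin{dfn}[{\cite[Lemma~2.1.10]{DF}}]\label{D}
For $a=(Z,W,\phi,g)\in\Fr_n(U,X)$, trivialize $\omega_{W/U}$ by $dt_1\w\dots\w dt_n$ and put
\[
\D(a)=(q,g)_*(\phi^*\theta_n)\in\wCor(U,X).
\]
By excision this class does not change when $W$ is refined, and it is additive in $Z$. If $a$ is a morphism of schemes, then $\D(a)$ is its graph. Smooth base change gives $\D(\id_Y\times a)=\id_Y\times\D(a)$ for $Y\in\Sm$.
\end{dfn}

\begin{prop}\label{action}
Let $P\in\Sm$ have dimension $d$, and fix a trivialization of $\omega_P$, so that $\wCor_S(X,P)=[Q(X\times P,S),\K\w T^d]$. For $\beta$ in this group and $a\in\Fr_n(U,X)$,
\[
\beta\circ\D(a)=\st(a)^*\beta\quad\text{in }\wCor_{a^{-1}S}(U,P).
\]
\end{prop}
\begin{proof}
In the notation of Definition~\ref{st}, put
\[
\xi=(g\times\id,\phi)^*(\beta\times\theta_n)=(g\times\id)^*\beta\cdot\phi^*\theta_n\in\CH^{d+n}_{\widetilde S}(W\times P).
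\]
Base change along $p_{UX}$ and the projection formula for $(q,g)\times\id_P$ give
\[
\beta\circ\D(a)=(q\times\id)_*\xi.
\]

Let $B=(\PP^1)^n$. The divisor of $dt_1\w\dots\w dt_n$ on $B$ is divisible by two. Hence our trivialization of $\omega_{\A^n}$ extends to an isomorphism of $\omega_B$ with a square, and we may push untwisted classes forward along $p\colon U\times P\times B\to U\times P$. By excision and enlargement of the support, $\xi$ defines a class
\[
\bar\xi\in\CH^{d+n}_{a^{-1}S\times B}(U\times P\times B)\quad\text{with}\quad p_*\bar\xi=(q\times\id)_*\xi.
\]
Let $\kappa$ be the composite $B_+\to\PP^{\w n}\to T^n$. Comparison with \eqref{voev} shows that $\bar\xi$ is the pullback of $\beta\times\theta_n$ along $\st(a)\w\kappa$. Therefore (T1) gives
\[
\bar\xi=\st(a)^*\beta\times\kappa^*\theta_n,
\]
the unit in (T1) being the same for $\beta$ and for $\st(a)^*\beta$. The class $\kappa^*\theta_n$ is the pushforward of $1$ along the origin of $B$, so its pushforward to $\Spec k$ is $1$. Hence $p_*\bar\xi=\st(a)^*\beta$.
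\end{proof}

\begin{cor}\label{functor}
The maps $\D$ form an additive functor $\ZF_*(k)\to\wCor_k$, and $\D(\sigma_Y)=\id_Y$.
\end{cor}
\begin{proof}
Let $L$ be the total space of $\omega_Y$ and $z\colon Y\to L$ the zero section. The bundle $\omega_L$ is canonically trivial, so Proposition~\ref{action} applies to $P=L$. For $a\in\Fr_n(U,X)$ and $b\in\Fr_m(X,Y)$ it gives
\[
z\circ\D(b\circ a)=\st(a)^*\st(b)^*z=z\circ\D(b)\circ\D(a),\qquad z\circ\D(\sigma_Y)=z.
\]
Compose with the projection $L\to Y$ to cancel $z$.
\end{proof}

\begin{rem}
Postcomposition with $z$ is the Thom isomorphism from $\wCor_S(U,Y)$ to $\CH^{\dim Y+1}_S(U\times L)$. In \cite[Definition~7.3]{AN} the image of $a\in\Fr_n(U,Y)$ is defined by transporting $\st(a)^*$ through this isomorphism and applying it to $\id_Y$. The identity $z\circ\D(a)=\st(a)^*z$ thus says that $\D$ is the functor considered there.
\end{rem}

\begin{lem}\label{yonedaMW}
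The sheaf $\HCor(X)$ lies in $\HIMW$, and through $\D$ in $\HIfr$. For $M\in\HIMW$ one has $\Hom_{\HIMW}(\HCor(X),M)=M(X)$.
\end{lem}
\begin{proof}
MW-transfers extend uniquely and functorially to the associated sheaf \cite[Lemma~1.2.10 and Proposition~1.2.11]{DF}. By Corollary~\ref{functor} every presheaf with MW-transfers is a stable $\ZF_*$-presheaf, so $\HCor(X)$ is homotopy invariant by Theorem~\ref{GP}(1). The last claim follows from the Yoneda lemma.
\end{proof}

\section{The collapse map of an affine variety}\label{sec:collapse}

In this section $X\in\Sm$ is affine, and $i\colon X\to\A^n$ is a closed embedding with $n\geqslant1$. We start with the usual \'etale substitute for a tubular neighborhood.

\begin{lem}\label{tube}
There is an \'etale morphism $e\colon N\to\A^n$ that restricts to an isomorphism $e^{-1}(X)\to X$, and a morphism $r\colon N\to X$ that is the identity on $e^{-1}(X)=X$.
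\end{lem}
\begin{proof}
Since $X$ is affine, its tangent bundle has a complement $E$ in the trivial bundle $X\times\A^n$. The map $e\colon E\to\A^n$, $(x,v)\mapsto x+v$, is \'etale on an open neighborhood $E'$ of the zero section. The zero section is a section of the separated \'etale morphism $E'\cap e^{-1}(X)\to X$, so it is open and closed in $E'\cap e^{-1}(X)$. Remove the rest of $E'\cap e^{-1}(X)$ from $E'$ to obtain $N$, and let $r$ be the bundle projection.
\end{proof}

\begin{dfn}\label{collapse}
Let $S\subset U\times X$ be closed and finite over $U$. Then $S$ is closed in $U\times(\PP^1)^n$, and $U\times N$ is an \'etale neighborhood of it. The \emph{collapse map} is
\[
c_S\colon U_+\w\PP^{\w n}\to Q(U\times(\PP^1)^n,S)\cong Q(U\times N,S)\to X_+\w Q(U\times\A^n,S),
\]
where the last arrow is $(u,y)\mapsto(r(y),u,e(y))$. For $\beta\in\wCor_S(U,X)$ write $i_*\beta$ for the element $i\circ\beta$ of
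\[
\wCor_S(U,\A^n)=[Q(U\times\A^n,S),\K\w T^n],
\]
and define $\Lambda(\beta)\colon U_+\to X_+\w\K$ by
\[
\Lambda(\beta)\w\sigma^n=(\id_{X_+}\w i_*\beta)\circ c_S.
\]
The right side is additive in $\beta$ and does not change when $S$ is enlarged. We obtain a homomorphism $\Lambda\colon\wCor(U,X)\to[U_+,X_+\w\K]$.
\end{dfn}

\begin{lem}\label{linear}
For $\beta\in\wCor(U,X)$ and $a\in\Fr_m(V,U)$ one has $\Lambda(\beta\circ\D(a))=\Lambda(\beta)\circ\st(a)$. In particular $\Lambda$ is a morphism of presheaves on $\Sm$.
\end{lem}
\begin{proof}
Let $\beta$ be supported on $S$. The set $a^{-1}S\subset V\times X$ is finite over $V$. It is the same whether it is formed with $P=X$, $N$, $\A^n$ or $(\PP^1)^n$ in Definition~\ref{st}. The arrows in $c_S$ are induced by maps of the factor $P$ alone, while \eqref{voev} is induced by Voevodsky's map of $a$ smashed with the identity of $P_+$. So these maps commute, and
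\[
c_S\circ(\st(a)\w\id_{\PP^{\w n}})=(\id_{X_+}\w\st(a))\circ c_{a^{-1}S}.
\]
Compose with $\id_{X_+}\w i_*\beta$, and use the equality $\st(a)^*(i_*\beta)=i_*(\beta\circ\D(a))$ of Proposition~\ref{action}.
\end{proof}

Write the Thom class $\theta_n\in[T^n,\K\w T^n]$ as $\vartheta\w\id_{T^n}$. By (T2), $\vartheta\in[\mathbb S,\K]=\GW(k)$ is a unit. Put $h=\id\w\vartheta\colon X_+\to X_+\w\K$.

\begin{prop}\label{retract}
For every $a\in\Fr_m(U,X)$ one has $\Lambda(\D(a))=h\circ\st(a)$.
\end{prop}
\begin{proof}
By Lemma~\ref{linear} it is enough to show that $\Lambda(\id_X)=h$. The class $i_*\id_X$ is the pushforward of $1$ along the graph $\Gamma\subset X\times\A^n$ of $i$. The translation $(x,t)\mapsto(x,t-x)$ carries $\Gamma$ to $X\times0$ and preserves the trivialization of $\omega_{X\times\A^n/X}$. Hence $i_*\id_X$ is the pullback of $\theta_n$ along $(x,t)\mapsto t-x$. Substituting this into Definition~\ref{collapse} gives $\Lambda(\id_X)=h\circ\st(b)$, where
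\[
b=\bigl(\Gamma,\ X\times N,\ e(y)-x,\ r(y)\bigr)\in\Fr_n(X,X).
\]

We now deform $b$ to $\sigma_X^n$. Put
\[
W=\{(x,s,t,y)\in X\times\A^1\times\A^n\times N\ :\ e(y)=x+s(t-sx)\}.
\]
The projection $W\to X\times\A^1\times\A^n$ is a base change of $e$, so it is \'etale. Over the closed subscheme $Z=\{t=sx\}\cong X\times\A^1$ the equation becomes $e(y)=x$, whose only solution is $y=x$. Thus $W$ is an \'etale neighborhood of $Z$, and
\[
\bigl(Z,\ W,\ t-sx,\ r(y)\bigr)\in\Fr_n(X\times\A^1,X).
\]
At $s=1$ the equation is $t=e(y)$, and we get $b$. At $s=0$ it forces $y=x$, and we get $(X\times0,X\times\A^n,t,x)=\sigma_X^n$. Therefore $\st(b)=\id$.
\end{proof}

\begin{prop}\label{onto}
Let $F=k(U)$ for an irreducible $U\in\Sm$. Then $\D\colon\ZF_n(F,X)\to\wCor(F,X)$ is surjective.
\end{prop}
\begin{proof}
The target is the direct sum of the groups $\CH^d_x(X_F,\omega_X)$ over the closed points $x$ of $X_F$, where $d=\dim X$. Fix $x$, and view it as a closed point of $N_F$. Since $r$ is a retraction, the pushforward
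\[
r_*\colon\CH^n_x(N_F)=\CH^n_x(N_F,\omega_N)\to\CH^d_x(X_F,\omega_X)
\]
is surjective. The forms $\langle u\rangle$ generate $\GW(F(x))$ as a group. So by (T2) the source of $r_*$ is generated by the classes $\phi^*\theta_n$, where $\phi$ runs over the regular systems of parameters of $N_F$ at $x$.

Given $\phi$, choose an open neighborhood $W$ of $x$ in $N_F$ on which $\phi$ is regular and vanishes only at $x$. Then $(x,W,\phi,r)$ is a framed correspondence over $F$. It spreads out over a nonempty open subset of $U$, and $\D$ sends it to $r_*(\phi^*\theta_n)$ by definition.
\end{proof}

\section{Comparison of transfers}\label{sec:main}

\begin{thm}\label{main}
For every $X\in\Sm$, the morphism $f\colon\HZF(X)\to\HCor(X)$ induced by $\D$ is an isomorphism of $\ZF_*$-sheaves.
\end{thm}
\begin{proof}
Suppose first that $X$ is affine. The target of $\Lambda$ is homotopy invariant, so $\Lambda$ induces a morphism of sheaves $\lambda\colon\HCor(X)\to\pi_0(X_+\w\K)_0$. By Proposition~\ref{retract}, $\lambda f$ is the composite
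\[
\HZF(X)\xrightarrow{\ \st\ }\pi_0(X_+)_0\xrightarrow{\ h\ }\pi_0(X_+\w\K)_0.
\]
This is an isomorphism by Theorem~\ref{GP}(3) and Corollary~\ref{hurewicz}. Hence $f$ is injective and $\HCor(X)=\operatorname{im}f\oplus\ker\lambda$. By Proposition~\ref{onto} the sheaf $\ker\lambda$ vanishes on function fields. Sections of $\HCor(X)$ are detected at generic points, by Lemma~\ref{yonedaMW} and Theorem~\ref{GP}(2). So $\ker\lambda=0$.

For general $X$, Jouanolou's lemma \cite[Lemme~1.5]{J} provides a Zariski locally trivial bundle of affine spaces $X'\to X$ with $X'$ affine. For a homotopy invariant sheaf $M$ the map $M(X)\to M(X')$ is bijective, as one checks locally on $X$. By Lemmas~\ref{yoneda} and~\ref{yonedaMW}, both $\HZF(X')\to\HZF(X)$ and $\HCor(X')\to\HCor(X)$ are then isomorphisms. Since $f$ is natural in $X$, the affine case applies.
\end{proof}

\begin{cor}
The sheaves $\pi_0(\Sigma^\infty_{\PP^1}X_+)_0$ and $\HCor(X)$ are isomorphic, naturally in $X\in\Sm$.
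\end{cor}
\begin{proof}
Combine Theorems~\ref{main} and~\ref{GP}(3).
\end{proof}

\begin{cor}\label{transfers}
Restriction along $\D$ is an isomorphism of categories $\HIMW\to\HIfr$. In particular, there is exactly one way to extend the framed transfers of $M\in\HIfr$ to MW-transfers.
\end{cor}
\begin{proof}
Let $M\in\HIfr$ and $m\in M(X)$. Every framed morphism $\wCor(-,X)\to M$ factors through $\HCor(X)$. So by Theorem~\ref{main} and Lemma~\ref{yoneda} there is a unique framed morphism
\[
\widehat m\colon\wCor(-,X)\to M\quad\text{with}\quad\widehat m(\id_X)=m.
\]
For any MW-transfers that extend the framed ones, $\alpha\mapsto\alpha^*m$ is such a morphism. This forces $\alpha^*m=\widehat m(\alpha)$.

Conversely, take this formula as a definition. It is additive in $\alpha$ and in $m$, and $\D(a)^*m=a^*m$ because $\widehat m$ is framed. For $\alpha\in\wCor(Y,X)$, the framed morphism $\beta\mapsto\widehat m(\alpha\circ\beta)$ sends $\id_Y$ to $\alpha^*m$. By uniqueness, $(\alpha\circ\beta)^*m=\beta^*\alpha^*m$. If $u\colon M\to M'$ is a morphism in $\HIfr$, uniqueness also gives $u\circ\widehat m=\widehat{u(m)}$, so $u$ respects MW-transfers.
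\end{proof}

\begin{thm}\label{modules}
Both forgetful functors $\HMCor\to\HMfr\to\HM$ are equivalences.
\end{thm}
\begin{proof}
Restriction along $\D$ commutes with contraction, because $\D(\id_{\Gm}\times a)=\id_{\Gm}\times\D(a)$. So the first functor is an equivalence by Corollary~\ref{transfers}.

The second functor is defined by Theorem~\ref{GP}(2); for it we shorten the argument of \cite[Proposition~3.11]{AN}. A homotopy module is represented by a spectrum in the heart, so Definition~\ref{st} gives it framed transfers. We call them \emph{canonical}. They are respected by the $\mu_j$ and by all morphisms of homotopy modules, and thus give a section of $\HMfr\to\HM$. It remains to show that the given transfers of any $M_*\in\HMfr$ are the canonical ones. After shifting the grading, it suffices to test this on a section $m\in M_0(X)$.

Let $G_*=\pi_0(X_+)_*$. Its canonical transfers are those induced by the spectrum $X_+$, since $X_+$ maps to its truncation in the heart. For $j\geqslant0$ let $\iota_j\in(G_j)_{-j}(X)$ and $m_j\in(M_j)_{-j}(X)$ be the images of $\id_X$ and $m$ under the structure isomorphisms. By Theorem~\ref{GP}(3), $G_j$ is the direct summand of $\HZF(X\times\Gm^j)$ that corresponds to $X_+\w\Gm^{\w j}$. So by Lemma~\ref{yoneda}, evaluation at $\iota_j$ is a bijection
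\[
\Hom_{\HIfr}(G_j,M')\to(M')_{-j}(X)\qquad\text{for all }M'\in\HIfr.
\]
Equip $M_j$ with its given transfers, and let $\rho_j\colon G_j\to M_j$ be the framed morphism that sends $\iota_j$ to $m_j$. The two framed morphisms
\[
\mu_j\circ\rho_j,\ (\rho_{j+1})_{-1}\circ\mu_j\colon G_j\to(M_{j+1})_{-1}
\]
send $\iota_j$ to $m_{j+1}$, so they are equal. Defining $\rho_j$ for $j<0$ by contraction, we obtain a morphism of homotopy modules $G_*\to M_*$. Hence $\rho_0$ also respects the canonical transfers of $M_0$. For either structure, and for every $a\in\Fr_n(U,X)$, we conclude that $a^*m=\rho_0(a^*\iota_0)$.
\end{proof}

\begin{rem}
The heart of the homotopy $t$-structure on $\mathrm D_{\A^1}(k)$ is $\HM$ \cite[Theorem~3.3.3]{AH}, and the analogous description of the heart of $\widetilde{\mathrm{DM}}(k)$ is $\HMCor$. With these descriptions, which we do not reprove, Theorem~\ref{modules} is the equivalence of hearts recorded in \cite[Corollary~8.14]{AN}.
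\end{rem}

\end{document}
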